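\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\mult}{mult}

\title[Perfect powers in linear recurrences over function fields]{The perfect power problem for\\[1mm] linear recurrences over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$, let $(u_n)$ be an arbitrary linear recurrence sequence in $K$, and let $\ell\geq 2$. We determine the set of $n$ for which $u_n$ is an $\ell$-th power in $K$. It is a finite union of arithmetic progressions and of sets of numbers $c_0+c_1p^{k_1}+\dots+c_rp^{k_r}$, where the $k_i$ are subject to linear inequalities and congruences, and it can be computed. In particular, it is decidable whether a linear recurrence contains a square. This is the counterpart for perfect powers of Derksen's theorem on zero sets; unlike zero sets, our sets need not be $p$-automatic. We also prove a result that is uniform in $\ell$, and show that the same problem with several indices is undecidable.
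\end{abstract}

\maketitle

\section{Introduction}

Which terms of a recurrence sequence are perfect powers? We begin with some of what is known about this question.
\begin{itemize}
\item Peth\H{o} \cite{Petho} and Shorey and Stewart \cite{SS} proved finiteness for non-degenerate binary recurrences of integers. In higher order, the classical results (\cite{SS} for large exponents, Corvaja and Zannier \cite{CZ02} for a fixed one) require a dominant root. Zannier \cite{Zannier} settled Pisot's conjecture, in which \emph{all} terms are assumed to be powers.
\item Over function fields of characteristic zero, Guo, Sun and Wang \cite{GSW} treated recurrences of any order under a non-triviality assumption, building on \cite{CZ08}.
\item Cornelissen and Reynolds \cite{CR} proved a finiteness theorem for perfect powers in the denominators of points on a non-isotrivial elliptic curve over a global function field, and hence in elliptic divisibility sequences. Their number field version assumes the abc-conjecture. A proof of Vojta's conjectures over number fields has since been announced \cite{OAI}; we make no use of it.
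\item Derksen \cite{Derksen} showed that the \emph{zero set} of a linear recurrence in characteristic $p$ is $p$-automatic, described its shape, and gave an algorithm to compute it.
\end{itemize}

Here we solve the perfect power problem for all linear recurrences over a global function field $K$, of any characteristic $p$. The elliptic curve of \cite{CR} is thus replaced by a torus, which is isotrivial and may have any dimension. Frobenius then produces infinite families of solutions, and the task is to find them all.

Let $\N=\{0,1,2,\dots\}$. A subset of $\N^r$ is \emph{semilinear} if it is a finite union of sets defined by finitely many linear inequalities and congruences with integer coefficients. For $c=(c_0,\dots,c_r)\in\Q^{r+1}$ and $k\in\N^r$, put
$$c(k):=c_0+c_1p^{k_1}+\dots+c_rp^{k_r}.$$
A \emph{Frobenius set} is a set $c(\Omega)$ with $\Omega\subseteq\N^r$ semilinear; $r=0$ gives a single number. Arithmetic progressions are understood to be infinite, and $K^\ell$ is the set of $\ell$-th powers in $K$, including $0$.

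\begin{theorem}\label{main}
Let $u=(u_n)_{n\in\N}$ be a linear recurrence sequence in a global function field $K$, and let $\ell\geq2$ be an integer. Then
$$\cP(u)_\ell:=\{n\in\N : u_n\in K^\ell\}$$
is a finite union of arithmetic progressions and Frobenius sets. There is an algorithm that computes such a description from $K$, $\ell$, the recurrence relation and the initial values.
\end{theorem}

\begin{corollary}\label{decide}
One can decide whether $u_n=y^\ell$ has a solution $(n,y)\in\N\times K$ and whether it has infinitely many. If there are finitely many, one can list them.
\end{corollary}

Call a set of integers \emph{sparse} if it is contained in a finite union of sets $c(\N^r)$. The next result lets the exponent vary.

\begin{theorem}\label{uniform}
Suppose that no subsequence $(u_{a+Mn})_n$ with $M\geq1$ is a non-zero geometric progression. Then $\cP(u):=\bigcup_{\ell\geq2}\cP(u)_\ell$ is the union of finitely many arithmetic progressions and a sparse set. If it contains no arithmetic progression, it has $O((\log X)^r)$ elements up to $X$, for some $r$.
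\end{theorem}

For recurrences with several indices, the existence of a zero is still decidable (Adamczewski and Bell \cite{AB}, Derksen and Masser \cite{DM}). The existence of a perfect power is not.

\begin{theorem}\label{undec}
Fix $K$, a non-constant $t\in K$, and $\ell\geq2$ prime to $p$. No algorithm decides, given $d$ and $F\in\F_p[t][x_1,\dots,x_d]$, whether $F(t^{n_1},\dots,t^{n_d})\in K^\ell$ for some $n_1,\dots,n_d\in\N$.
\end{theorem}

\begin{remark}\label{kasami}
\emph{The relations between the $k_i$ cannot be omitted, and the exponent cannot be bounded.} Let $p$ be odd, $K=\F_p(t)$, and
$$u_n=\frac{(t+1)^n-t^n-1}{t^2+t},\qquad w_a=\frac{t^{p^a}-t}{t^2+t}.$$
For $a,b\geq1$ and $n=p^{a+b}-p^a+1$, put $t_1=t^{p^a}$ and $t_2=t^{p^{a+b}}$. Then
$$(t+1)^n-t^n-1=\frac{(t+1)(t_2+1)}{t_1+1}-\frac{tt_2}{t_1}-1=\frac{(t_1-t)(t_2-t_1)}{t_1(t_1+1)},$$
so $u_n=w_aw_b^{p^a}$. As the $w_a$ are distinct monic squarefree polynomials, $u_n$ is a square if and only if $a=b$. In base $p$, the number $n$ has $b$ digits $p-1$, followed by $a-1$ zeros and a one. By the pumping lemma, $\cP(u)_2$ is not $p$-automatic. For $a=b$, where $n$ is the Kasami exponent known from coding theory, $u_n$ is even a $(p^a+1)$-th power.
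\end{remark}

\begin{remark}
Theorem \ref{main} also holds for \emph{perfect powers in the sense of} \cite{CR}, that is, for the condition that $\ell\mid v(u_n)$ at all places $v$ outside a finite set $S$. Indeed, the group
$$K(S,\ell):=\{y\in K^* : \ell\mid v(y)\text{ for all }v\notin S\}/K^{*\ell}$$
is finite and computable, and the condition says that $yu_n\in K^\ell$ for one of its representatives $y$. Zero sets are a special case as well: if $y\notin K^\ell$, then $u_n=0$ if and only if $yu_n^\ell\in K^\ell$.
\end{remark}

\begin{remark}
Theorem \ref{uniform} confines $\cP(u)$, but it does not determine this set exactly. We also do not estimate the running time of our algorithm.
\end{remark}

The proof runs as follows. In Section \ref{first} we reduce to $u_n=f(\gamma_1^n,\dots,\gamma_d^n)$ for a Laurent polynomial $f$. Suppose that $f$ is not an $\ell$-th power up to a monomial. In Section \ref{multi} we show that, for $n$ outside a sparse set, $u_n$ has a zero whose order is not divisible by $\ell$. As in \cite{CZ08}, multiple zeros are viewed as common zeros of $u_n$ and its derivative. In characteristic $p$ their orders can be as large as a constant times $n$, and we handle this by working at a bounded number of scales, each a power of $p$. Section \ref{find} deals with the sparse set. There $u_n$ is the restriction of a fixed function on a power of a curve to a graph of several Frobenius maps. We show that its zeros cancel modulo $\ell$ only when one component of the divisor of this function is a shift of another, which is a linear condition on the $k_i$. Section \ref{several} uses the same cancellation to prove Theorem \ref{undec}.

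\section{First reductions}\label{first}

\begin{se}
All our statements are effective. When we assert that a set is semilinear, we mean also that a description of it can be computed. When we assert that a set is sparse, we mean also that finitely many sets $c(\N^r)$ covering it can be computed. We use freely the standard algorithms for Riemann--Roch spaces, units and class groups, factorisation, and polynomial ideals.
\end{se}

\begin{se}\label{sparse}
Finite sets are sparse. If $A$ and $B$ are sparse, then so are $A\cup B$, $A+B$, $\bigcup_{k\geq0}p^kA$, and $(aA+b)\cap\Z$ for $a,b\in\Q$.

The set $c(\N^r)$ has $O((\log X)^r)$ elements in $[0,X]$. To see this, let $D$ be a common denominator of the $c_i$ and take $G$ with $p^G>2D\sum|c_i|$. Given $n=c(k)$, delete vanishing subsums of the terms $c_ip^{k_i}$. Run down the remaining exponents from the largest one, and stop at the exponent $\kappa$ that precedes the first gap of size at least $G$, or at the last one. The terms passed add up to a non-zero multiple of $p^\kappa/D$, and the others to less than $p^\kappa/(2D)$ in absolute value. So $p^\kappa\leq2D(|n|+|c_0|)$, and all remaining exponents are at most $\kappa+rG$.
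\end{se}

\begin{se}
By an \emph{affine map} $\N^{d'}\to\N^d$ we mean one with coefficients in $\N$. By Ginsburg and Spanier \cite{GS64,GS66}, the semilinear subsets of $\N^d$ are, effectively, the finite unions of images of affine maps, and these maps may be taken to have injective linear part. In particular, the intersection of $\N^d$ with a rational affine hyperplane is a finite union of images of affine maps with $d'<d$. Induction on $d$ now gives the following.
\end{se}

\begin{lemma}\label{induction}
Let $\mathcal C$ be a class of subsets of the spaces $\N^d$, with decidable membership, that is closed under inverse images by affine maps. Suppose that every member of $\mathcal C$ agrees with a semilinear set outside finitely many computable hyperplanes. Then every member of $\mathcal C$ is semilinear. \qed
\end{lemma}

\begin{lemma}\label{sign}
For every $c$, the sets $\{k : c(k)\in\N\}$ and $\{k : c(k)=0\}$ are semilinear.
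\end{lemma}

\begin{proof}
The condition $c(k)\in\Z$ is semilinear, since the powers of $p$ are eventually periodic modulo any integer. For the sign, apply Lemma \ref{induction} to the sets $\{m : \sum a_ip^{\lambda_i(m)}\geq0\}$ with $a_i\in\Q$ and $\lambda_i$ affine. After collecting terms, the $a_i$ are non-zero and the $\lambda_i$ are distinct linear forms. Outside finitely many hyperplanes $\lambda_i-\lambda_j=\text{constant}$, the term with the largest exponent determines the sign.
\end{proof}

\begin{se}\label{adm}
Call $A\subseteq\N$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $A$ is the union of finitely many computable arithmetic progressions and a sparse set;
\item[(b)] for every $c$, the set $\Omega_c=\{k : c(k)\in A\}$ is semilinear.
\end{enumerate}
Such an $A$ is the union of its progressions and of finitely many Frobenius sets $c(\Omega_c)$. Hence Theorem \ref{main} will follow once we show that $\cP(u)_\ell$ is admissible. By Lemma \ref{sign}, finite sets and $\N$ are admissible. Finite unions and intersections of admissible sets are admissible, and so are their images under $n\mapsto a+Mn$ for $a\in\N$ and $M\geq1$.
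\end{se}

\begin{se}\label{normal}
For large $n$ we have $u_n=\sum_{i,j}b_{ij}\binom nj\alpha_i^n$, with $b_{ij}$ and $\alpha_i\neq0$ in a finite extension $L$ of $K$. Let $M$ be divisible by a large power of $p$ and by the number of roots of unity in $L$. Then the binomial coefficients have period $M$ modulo $p$, and the $\alpha_i^M$ generate a free abelian group. After discarding finitely many terms and splitting into classes modulo $M$, we may therefore assume that $u$ is in \emph{normal form}:
$$u_n=f[n]:=f(\gamma_1^n,\dots,\gamma_d^n),\qquad f\in R:=L[x_1^{\pm1},\dots,x_d^{\pm1}],$$
where $\gamma_1,\dots,\gamma_d\in L^*$ are multiplicatively independent. If $f\neq0$, we enlarge $L$ so that
\begin{equation}\label{factor}
f=\text{unit}\cdot\prod_j f_j^{e_j}
\end{equation}
with pairwise non-associate, absolutely irreducible $f_j\in R$. We use multi-index notation. If $f=\sum c_ix^i$, the \emph{terms} of $f[n]$ are the $c_i\gamma^{in}$ with $c_i\neq0$. Note that $\gamma^i$ is non-constant for $i\neq0$.
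\end{se}

\section{Bounding the multiplicities}\label{multi}

\begin{se}
Fix $L$ and $\gamma$ as in \ref{normal}, with $d\geq1$. A statement holds for \emph{almost all $n$} if the exceptions form a sparse set. Places of $L$ are always counted with their degree, so that $\sum_v v(y)=0$ for $y\in L^*$. Fix $t\in L\setminus L^p$ and write $y'=dy/dt$. The letter $S$ denotes a finite set of places that contains the zeros and poles of $t$, of $dt$, of the $\gamma_i$, and of the non-zero coefficients of the finitely many polynomials under consideration. We may enlarge it at any time.
\end{se}

\begin{se}\label{states}
If $Q$ is a power of $p$, every $y\in L$ can be written uniquely as $y=\sum_{0\leq s<Q}t^s\Lambda_{Q,s}(y)^Q$. For $v\notin S$ the $t^s$ form a basis of $\cO_v$ over $\cO_v^Q$, so
\begin{equation}\label{cartier}
v(y)\geq Q\quad\Longrightarrow\quad v(\Lambda_{Q,s}(y))>0\text{ for all }s.
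\end{equation}
For $f=\sum c_ix^i\in R$ and $0\leq r,s<Q$, put $f_{Q,r,s}=\sum_i\Lambda_{Q,s}(c_i\gamma^{ir})x^i$. Let $g\mapsto g^{(Q)}$ be the endomorphism of $R$ that raises the coefficients to the $Q$-th power. Then
\begin{equation}\label{state}
\Lambda_{Q,s}(f[r+Qm])=f_{Q,r,s}[m],\qquad f(\gamma^rx)=\sum_s t^sf_{Q,r,s}^{(Q)}(x).
\end{equation}
As in Derksen's work, \emph{all the $f_{Q,r,s}$ lie in a computable finite set that depends only on $f$}. Indeed, $\Lambda_{Q,s}(c_i\gamma^{ir})$ is obtained from $c_i$ by composing maps $y\mapsto\Lambda_{p,s'}(y\gamma^{ir'})$ with $0\leq r',s'<p$. These maps preserve $S$-integers, and $v(\Lambda_{p,s'}(y))\geq v(y)/p-O(1)$ for $v\in S$. So for large $N$ they preserve the Riemann--Roch space of $N\sum_{v\in S}v$, which is finite.
\end{se}

\begin{se}\label{depth}
Suppose that $f$ has at least two terms. The \emph{depth} $Q_f(n)$ is the largest power $Q$ of $p$ such that all ratios of terms of $f[n]$ lie in $L^Q$. Write these ratios in a basis of the group of $S$-units modulo constants. Their coordinates form an integer vector $A_f+nB_f$ with $B_f\neq0$, and $Q_f(n)$ is the largest power of $p$ that divides this vector. It is infinite for at most one $n$.

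When $Q=Q_f(n)$ is finite, the remainder $r$ of $n$ modulo $Q$ lies in a sparse set that depends only on $f$. For if $a+nb$ is a coordinate with $b\neq0$, then $a+rb=jQ$ with $|j|\leq|a|+|b|$.
\end{se}

\begin{se}\label{chain}
We now alternately extract roots and differentiate, a device familiar from the theory of unit equations \cite{Masser}. Given $0\neq f\in R$ and $n\in\N$, define a \emph{chain} of pairs $(h_k,n_k)$, starting from $(h_0,n_0)=(f,n)$. If $h_k$ has a single term, stop and put $\kappa=k$. Otherwise choose a term $\tau_k$ of $h_k$, and put $P_k=Q_{h_k}(n_k)$. Provided that $P_k$ is finite, write $n_k=r_k+P_kn_{k+1}$ with $0\leq r_k<P_k$, and let $g_k=(h_k/\tau_k)_{P_k,r_k,0}$. Define $h_{k+1}$ by differentiating $g_k[n_{k+1}]$ term by term; it depends only on $g_k$ and on $n_{k+1}$ modulo $p$. Thus
\begin{equation}\label{step}
h_k[n_k]=\tau_k[n_k]\cdot g_k[n_{k+1}]^{P_k},\qquad h_{k+1}[n_{k+1}]=g_k[n_{k+1}]'.
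\end{equation}
One term of $g_k[n_{k+1}]$ equals $1$, and some other term is not a $p$-th power. So $h_{k+1}\neq0$, and its support is strictly contained in that of $g_k$. It follows that the chain has bounded length. By \ref{states}, all $h_k$, $\tau_k$ and $g_k$ lie in a computable finite set independent of $n$. Put $Q_k=P_0\cdots P_{k-1}$, so that $n_k=\lfloor n/Q_k\rfloor$.

By \ref{depth}, each $r_k$ lies in a fixed sparse set. Since $n=r_0+P_0(r_1+P_1(\cdots+P_{k-1}n_k))$, we obtain:
\begin{equation}\label{avoid}
\text{given a sparse set $\Sigma$, for almost all $n$ none of the $n_k$ lies in $\Sigma$.}
\end{equation}
In particular, given $\varepsilon>0$, for almost all $n$ every $P_k$ is finite and $n_\kappa\geq1/\varepsilon$, so that $Q_\kappa\leq\varepsilon n$.
\end{se}

\begin{lemma}\label{local}
Let $0\neq f\in R$, let $v$ be a place, and let $m_v$ be the minimum of $v(\gamma^i)$ over the support of $f$. Given $0<\varepsilon<1$, for almost all $n$ we have $f[n]\neq0$ and $v(f[n])\leq(m_v+\varepsilon)n$.
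\end{lemma}

\begin{proof}
Dividing by a monomial, we may assume that $m_v=0$. The terms with $v(\gamma^i)>0$ have valuation at least $n-O(1)$, so we may omit them. Then $v(\gamma^i)=0$ for every exponent $i$ that occurs in the chain of $f$. Put $w_k=v(h_k[n_k])$. Since $v(y)\leq v(y')+O(1)$, equation \eqref{step} gives $w_k\leq P_k(w_{k+1}+O(1))$. Also $w_\kappa=O(1)$. Hence $w_0\leq O(Q_\kappa)$, which is at most $\varepsilon n$ for almost all $n$.
\end{proof}

The next lemma counts common zeros without multiplicity. Its proof is a form of Stepanov's method; for related bounds in two variables, see \cite{CZ13}.

\begin{lemma}\label{gcd}
Let $\mathcal F\subset R$ be a finite set without common non-unit factor, and let $\varepsilon>0$. For almost all $n$, the $f[n]$ with $f\in\mathcal F$ have at most $\varepsilon n$ common zeros.
\end{lemma}

\begin{proof}
The ideal $I$ generated by $\mathcal F$ defines a subscheme of the torus that is empty or has codimension at least two. Let $R_D\subset L[x_1,\dots,x_d]$ be the space of polynomials of degree at most $D$. Then $\dim R_D\gg D^d$, while $I\cap R_D$ has codimension $O(D^{d-2})$. So for large $D$ there is an integer $\mu\gg D^2$ with
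$$\mu\cdot\dim_L R_D/(I\cap R_D)<\dim_L R_D.$$
Fix a power $Q\geq\mu$ of $p$. It suffices to consider $n=r+Qm$ with $0\leq r<Q$ fixed. The ideal $I_r=\{g(\gamma^rx) : g\in I\}$ meets $R_D$ in the same codimension as $I$. Let the Hasse derivatives $\partial^{(j)}$ with respect to $t$ act on the coefficients of polynomials. They are $L^Q$-linear for $j<Q$. Counting dimensions over $L^Q$, we find $0\neq\Phi\in R_D$ with
$$\partial^{(j)}\Phi\in I_r\qquad(0\leq j<\mu).$$

Put $y=\Phi[Qm]$. For $j<\mu$ we have $\partial^{(j)}y=(\partial^{(j)}\Phi)[Qm]$. This is a linear combination of the $f[n]$ with $S$-integral coefficients, once $S$ has been enlarged independently of $m$. So every common zero outside $S$ is a zero of $y$ of order at least $\mu$. By Lemma \ref{local}, $y\neq0$ for almost all $n$. Moreover $y$ has at most $CDn+O(1)$ poles, counted with multiplicity, where $C$ depends only on $\gamma$. The number of common zeros is therefore at most $CDn/\mu+O(1)$. Choose $D$ with $CD/\mu<\varepsilon$.
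\end{proof}

\begin{proposition}\label{simple}
Let $f\in R$ be irreducible. For almost all $n$, there are at least $n/(2Q_f(n))$ places $v\notin S$ with $v(f[n])=Q_f(n)$.
\end{proposition}

\begin{proof}
Enlarge $S$ to take account of all polynomials that can occur in the chain of $f$. Let $P$ be a large power of $p$, and let $\varepsilon>0$ be small. The implied constants below depend on neither.

The $\gamma^i$, for $i$ in the support of $f$, have distinct divisors of degree zero, and there are at least two of them. Hence $\sum_{v\in S}m_v\leq-1$, and Lemma \ref{local} gives
\begin{equation}\label{total}
\sum_{v\notin S}v(f[n])\geq\tfrac34 n
\end{equation}
for almost all $n$.

For $v\notin S$ put $w_k=v(h_k[n_k])$. Then $w_\kappa=0$, and \eqref{step} gives
$$w_k=P_k\,v(g_k[n_{k+1}])\leq P_k(w_{k+1}+1).$$
Say that $v$ has \emph{type} $j$ if $j$ is the least index with $w_j=0$. Places of type $0$ do not contribute to \eqref{total}. Places of type $1$ have $v(f[n])=P_0=Q_f(n)$. It therefore suffices to show that the types $j\geq2$ together contribute at most $n/4$.

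Fix $j\geq2$. A place of type $j$ satisfies
\begin{equation}\label{upper}
v(f[n])\leq Q_1+\dots+Q_j=O(Q_j).
\end{equation}
It is a zero of $g_{j-1}[n_j]\neq0$, so there are $O(n/Q_j)$ such places. Those with $v(f[n])<Q_j/P$ thus contribute $O(n/P)$. We claim that for almost all $n$ there are at most $\varepsilon Pn/Q_j$ others. There are two cases.

\begin{enumerate}
\item \emph{Suppose that $Q_j\leq PQ_1$.} A place of type $j$ is a common zero of $g_0[n_1]$ and $h_1[n_1]$. The polynomial $g_0$ is irreducible, because $g_0^{(P_0)}$ is associate to $f(\gamma^{r_0}x)$. It does not divide $h_1$: comparison of Newton polytopes would make the quotient an element of $L^*$, whereas the support of $h_1$ is strictly contained in that of $g_0$. There are finitely many possible pairs $(g_0,h_1)$. By Lemma \ref{gcd} and \eqref{avoid}, the number of places is at most $\varepsilon n_1\leq\varepsilon Pn/Q_j$.

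\item \emph{Suppose that $Q:=Q_j/P>Q_1$.} Write $n=r+Qm$ with $0\leq r<Q$. By \eqref{cartier} and \eqref{state}, a place with $v(f[n])\geq Q$ is a common zero of the $f_{Q,r,s}[m]$ for $0\leq s<Q$. If the $f_{Q,r,s}$ had a common non-unit factor $g$, then by \eqref{state} the irreducible polynomial $f(\gamma^rx)$ would be associate to $g^{(Q)}$. This would give $Q_1=Q_f(n)\geq Q$, which is false. By \ref{states}, only finitely many sets $\{f_{Q,r,s}\}_s$ occur. So Lemma \ref{gcd} bounds the number of places by $\varepsilon m\leq\varepsilon Pn/Q_j$, unless $m$ lies in a certain sparse set. In that event $n_j=\lfloor m/P\rfloor$ also lies in a sparse set, and \eqref{avoid} applies.
\end{enumerate}

By the claim and \eqref{upper}, type $j$ contributes $O(n/P+\varepsilon Pn)$. The number of types is bounded, so we conclude by choosing first $P$ and then $\varepsilon$.
\end{proof}

\begin{proposition}\label{confine}
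Let $f\neq0$ be factored as in \eqref{factor}. For almost all $n$, every integer $\ell\geq 1$ prime to $p$ with $f[n]\in L^\ell$ divides all the $e_j$.
\end{proposition}

\begin{proof}
By Lemma \ref{local} we may assume that $f[n]\neq0$. We show that, for each non-empty set $J$ of indices, the following holds for almost all $n$:
\begin{itemize}
\item[$(*)$] at some place $v\notin S$, exactly one of the $f_j[n]$ with $j\in J$ vanishes, and it does so to an order that is a power of $p$.
\end{itemize}
This suffices. Indeed, if $J=\{j : \ell\nmid e_j\}$ is non-empty, then $v(f[n])\equiv e_jp^a\not\equiv0\pmod\ell$ for some $j\in J$ and $a\geq0$.

For any bound $C$, statement $(*)$ holds for almost all $n$ with $\min_{j\in J}Q_{f_j}(n)\leq C$. For Proposition \ref{simple} provides at least $n/(2C)$ zeros of some $f_j[n]$ of $p$-power order, and by Lemma \ref{gcd} at most $n/(3C)$ of these are zeros of another factor.

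Let $A$ and $B$ be the concatenations of the vectors $A_{f_j}$ and $B_{f_j}$ of \ref{depth}, for $j\in J$. If $A$ and $B$ are linearly independent, then $\min_jQ_{f_j}(n)$ divides a fixed non-zero $2\times2$ minor, and we are done.

Otherwise $bA=aB$ for integers $a$ and $b>0$. Choose $\delta_i$ with $\delta_i^b=\gamma_i$, and let $\F_q$ be the constant field of $L(\delta)$. The ratios of the coefficients of $f_j(\delta^{-a}x)$ are roots of unity. Hence, up to a factor that is a unit outside $S$, we have $f_j[n]=\tilde f_j(\delta^{a+bn})$, where the $\tilde f_j$ have coefficients in $\F_q$ and are absolutely irreducible and pairwise non-associate. For large $n$, write $a+bn=q^km$ with $m>0$ and $q\nmid m$. Then
$$\tilde f_j(\delta^{a+bn})=\tilde f_j(\delta^m)^{q^k}.$$
With respect to $L(\delta)$ and $\delta$ we have $A_{\tilde f_j}=0$, so the depth of $\tilde f_j$ at $m$ is bounded. Thus $(*)$ holds for the $\tilde f_j(\delta^m)$ unless $m$ lies in a sparse set, in which case so does $n=(q^km-a)/b$. Restricting the place to $L$ divides the order of vanishing by an integer, so this order remains a power of $p$.
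\end{proof}

\section{Finding the solutions}\label{find}

We turn to condition (b) of \ref{adm}. It will follow from the next result.

\begin{proposition}\label{family}
Let $L/K$ be a finite extension, and let $\ell$ be prime to $p$. Let
$$U(m)=\sum_j\prod_{i=1}^r\beta_{ij}^{\,p^{\lambda_i(m)}}\qquad(m\in\N^d)$$
be a finite sum with $\beta_{ij}\in L^*$ and affine maps $\lambda_i\colon\N^d\to\N$. Suppose that $U(m)\in K$ for all $m$. Then the sets $\{m : U(m)=0\}$ and $\{m : U(m)\in K^\ell\}$ are semilinear.
\end{proposition}

\begin{se}
We need two lemmas. Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$ with a rational point. We work over $\overline\F_q$, and write $\Fr\colon X\to X$ for the $q$-Frobenius morphism. For a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ of natural numbers, put
$$\phi_\lambda=(\Fr^{\lambda_1},\dots,\Fr^{\lambda_r})\colon X\to X^r.$$
We call $\lambda$ \emph{spread} if all differences $\lambda_{i+1}-\lambda_i$ exceed a constant that can be computed from the data at hand. A prime divisor of $X^r$ \emph{involves} a coordinate if it is not a pull-back from the product of the other factors. Every prime divisor is a pull-back from the product of the factors that it involves.
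\end{se}

\begin{lemma}\label{lead}
Let $w\in X(\F_q)$, with uniformizer $t\in\F_q(X)$. Let $g\neq0$ be a rational function on $X^r$ whose expansion at $(w,\dots,w)$ lies in $\overline\F_q[[t_1,\dots,t_r]][(t_1\cdots t_r)^{-1}]$. There are computable $a\neq0$ and $e_i\in\Z$ such that, for spread $\lambda$, the leading term of $g\circ\phi_\lambda$ at $w$ is $a\,t^{\sum e_iq^{\lambda_i}}$. In particular, a given proper closed subset of $X^r$ does not contain $\phi_\lambda(X)$ for spread $\lambda$.
\end{lemma}

\begin{proof}
Take the term $a\prod t_i^{e_i}$ of $g$ with least $e_r$, then least $e_{r-1}$, and so on, and substitute $t_i=t^{q^{\lambda_i}}$. Consider any other term, and let $i$ be the last index at which the exponents differ. The order of that term is larger by at least $q^{\lambda_i}-O(\sum_{j<i}q^{\lambda_j})$, which is positive. For the last assertion, take a function that is regular at $(w,\dots,w)$ and vanishes on the subset near this point.
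\end{proof}

The second lemma is an elementary relative, for several Frobenius maps on a curve, of Hrushovski's twisted Lang--Weil theorem \cite{Hrushovski}.

\begin{lemma}\label{point}
Let $Y$ be a prime divisor of $X^{h+1}$, with coordinates numbered $0,\dots,h$, that involves the coordinates $0$ and $h$. Let $Z\subsetneq Y$ be closed. If $\mu=(0,\mu_1,\dots,\mu_h)$ is spread, there is a point $b$ with $\phi_\mu(b)\in Y\setminus Z$ at which the multiplicity of $\phi_\mu^*Y$ is a power of $p$.
\end{lemma}

\begin{proof}
This is trivial for $h=0$, so let $h\geq1$. Put $\mu_0=0$ and $\phi=\phi_\mu$. By Lemma \ref{lead}, all pull-backs below are defined.

Forgetting coordinate $0$ maps $Y$ generically finitely onto $X^h$, say with inseparable degree $p^a$. Enlarge $Z$ so that, at every $y\in Y\setminus Z$, the divisor $Y$ meets the curve $X\times\{(y_1,\dots,y_h)\}$ with multiplicity exactly $p^a$. Let $\mathcal J$ be the ideal sheaf generated locally by the $\partial_0^{(j)}G$ for $0\leq j\leq p^a$. Here $G$ is a local equation of $Y$, and the $\partial_0^{(j)}$ are the Hasse derivatives with respect to a local coordinate on the factor $0$. The zero set of $\mathcal J$ lies in $Z$.

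Let $\pi\colon X^{h+1}\to X^h$ forget coordinate $h$. Since $\dim Z\leq h-1$, the set $\pi(Z)$ lies in a divisor. By the Nullstellensatz, the pull-back $W$ of a suitable multiple of this divisor has its local equations in $\mathcal J$.

Put $\nu_b=\mult_b\phi^*Y$. If $q^{\mu_1}>p^a$, then $(\partial_0^{(j)}G)\circ\phi=\partial^{(j)}(G\circ\phi)$ for $j\leq p^a$. Hence $\nu_b=p^a$ if $\phi(b)\in Y\setminus Z$, and $\nu_b-p^a\leq\mult_b\phi^*W$ for every $b$. As $Z\subseteq W$, it follows that
$$\sum_{\phi(b)\in Z}\nu_b\leq(p^a+1)\deg\phi^*W.$$

Let $H_i$ be the pull-back of a point from the factor $i$, so that $\deg\phi^*H_i=q^{\mu_i}$. The divisor $H=H_0+\dots+H_{h-1}$ is the pull-back under $\pi$ of an ample divisor. Hence $CH-W$ is nef for large $C$, and $\deg\phi^*W=O(q^{\mu_{h-1}})$. Since $Y$ involves coordinate $h$, the divisor $2Y-H_h$ has positive degree on the fibres of $\pi$. So $2Y-H_h+CH$ is ample for large $C$. (In both cases, $C$ can be found by searching for a very ample multiple.) Therefore
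$$2\sum_b\nu_b\geq q^{\mu_h}-O(q^{\mu_{h-1}}).$$
For spread $\mu$, the points with $\phi(b)\in Z$ cannot account for this sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
The hypotheses are preserved by affine substitutions in $m$. By Lemma \ref{induction}, we may therefore discard finitely many hyperplanes. We may also treat the residue classes of $m$ modulo any integer separately.

\emph{Step 1: normalisation.} Let $S$ be a finite set of places of $K$, outside which the $\beta_{ij}$ are units and the ramification indices of $L/K$ are powers of $p$. In a global function field, an element that is an $\ell$-th power in every completion is an $\ell$-th power \cite[Chapter IX]{AT}. So we can find a finite non-empty set $T$ of places such that the finite group $K(S,\ell)$ injects into $\prod_{v\in T}K_v^*/K_v^{*\ell}$.

Let $X/\F_{q_0}$ be the curve with function field $L$, and let $V\subset X$ be the complement of the points above $S$. Pass to a residue class of $m$ modulo $\log_pq_0$, absorb the constant terms of the $\lambda_i$ into the $\beta_{ij}$, and merge equal forms. This gives $U(m)=\sum_j\prod_i\beta_{ij}^{q_0^{\lambda_i(m)}}$ with distinct \emph{linear} forms $\lambda_1,\dots,\lambda_r$. Consider the regular function
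$$g(b_1,\dots,b_r)=\sum_j\prod_i\beta_{ij}(b_i)$$
on $V^r$. If $g=0$, then $U$ vanishes identically, so assume that $g\neq0$.

Choose $q=q_0^N\equiv1\pmod\ell$ such that the points above $T$ and all geometric components of the divisor of $g$ are defined over $\F_q$. Pass to a residue class modulo $N$. This replaces $q_0$ by $q$, and $g$ by its pull-back under a product of powers of the $q_0$-Frobenius. That map is a homeomorphism defined over $\F_{q_0}$, so the components of the new divisor are still defined over $\F_q$. We now have
$$U(m)=g\circ\phi_{\lambda(m)},\qquad \operatorname{div}(g)=\sum_Y e_YY\quad\text{on }V^r,$$
where the $Y$ are geometrically irreducible divisors of $X^r$ that are defined over $\F_q$ and meet $V^r$.

\emph{Step 2: shifting the components.} Let $\mathcal M$ be the set of all linear forms $\lambda_i-\lambda_j$. Discard the hyperplanes on which two distinct members of $\mathcal M$ differ by at most a large constant. Split the remaining $m$ into finitely many semilinear pieces, according to the ordering of the values of the members of $\mathcal M$. Fix one piece. Number the $\lambda_i$ in increasing order on it, and let $0=\mu_0<\mu_1<\dots<\mu_s$ be the members of $\mathcal M$ that are non-negative on it. There are only finitely many orderings, so the constant can be chosen to make $\lambda=\lambda(m)$ and $\mu=\mu(m)$ spread. By Lemma \ref{lead}, $U(m)\neq0$ on the piece. This proves the assertion about zeros.

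Let $Y$ be one of the components, and let $i_0$ be the first coordinate that it involves. Move each coordinate $i$ that it involves to the position $\nu$ for which $\mu_\nu=\lambda_i-\lambda_{i_0}$. This turns $Y$ into a prime divisor $Y^\flat$ of $X^{s+1}$, which involves coordinate $0$ and meets $V^{s+1}$. On divisors of $X$ defined over $\F_q$, the map $\Fr^*$ is multiplication by $q$. Hence
$$\phi_\lambda^*Y=(\Fr^{\lambda_{i_0}})^*\phi_\mu^*Y^\flat=q^{\lambda_{i_0}}\phi_\mu^*Y^\flat.$$
Put $D=\sum_Ye_YY^\flat$; distinct $Y$ may have the same $Y^\flat$. The divisor $D$ depends only on the piece. Since $q\equiv1\pmod\ell$, we obtain
\begin{equation}\label{cong}
\operatorname{div}(U(m))\equiv\phi_\mu^*D\pmod\ell\quad\text{on }V.
\end{equation}

\emph{Step 3: the case $D\not\equiv0\pmod\ell$.} Consider the components of $D$ whose coefficient is not divisible by $\ell$. Let $h$ be the last coordinate involved in any of them, and let $Y^\flat$ be one that involves it. All of them come from $X^{h+1}$. Apply Lemma \ref{point} to $Y^\flat$, taking for $Z$ the set of its points that lie on another of these components or outside $V^{h+1}$. By \eqref{cong}, the order of $U(m)$ at the resulting point is congruent modulo $\ell$ to the coefficient of $Y^\flat$ times a power of $p$. So $U(m)\notin K^\ell$ for all $m$ in the piece.

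\emph{Step 4: the case $D\equiv0\pmod\ell$.} By \eqref{cong} and the choice of $S$, the class of $U(m)$ lies in $K(S,\ell)$. So $U(m)\in K^\ell$ if and only if $U(m)\in K_v^{*\ell}$ for all $v\in T$. Fix $v\in T$, a point $w$ above it and a uniformizer at $w$. Taking leading terms gives a homomorphism $K_v^*\to\F_q^*\times\Z$. Its kernel is the group of one-units, which are $\ell$-th powers. Hence $U(m)\in K_v^{*\ell}$ if and only if its leading term lies in the image of $K_v^{*\ell}$, a subgroup of finite index. By Lemma \ref{lead}, this is a congruence condition on $\sum e_iq^{\lambda_i(m)}$, and thus a semilinear condition on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be in normal form, and let $c\in\Q^{r+1}$. By Lemma \ref{sign}, the set of $k$ with $c(k)\in\N$ is a finite union of images of affine maps. On each of them, $u_{c(k)}$ has the shape considered in Proposition \ref{family}, once we adjoin to $L$ a $D$-th root of each $\gamma_i$, where $D$ is a common denominator of the entries of $c$. So condition (b) of \ref{adm} holds for the zero set of $u$, and for $\cP(u)_\ell$ if $p\nmid\ell$. Together with Lemma \ref{local} and \ref{normal}, this shows that the zero set of any linear recurrence over a global function field is admissible.

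Next, let $E'/E$ be a finite extension of global function fields, and let $z$ be a linear recurrence in $E'$. We claim that
\begin{equation}\label{subfield}
\{n : z_n\in E\}\text{ is admissible.}
\end{equation}
Indeed, $z$ satisfies a recurrence relation with coefficients in $E$. If $\theta\colon E'\to E'$ is an $E$-linear map with kernel $E$, then our set is the zero set of the linear recurrence $\theta(z_n)$.

Write $\ell=p^a\ell'$ with $p\nmid\ell'$, so that $K^\ell=K^{p^a}\cap K^{\ell'}$. By \eqref{subfield} for $K/K^{p^a}$, we may assume that $p\nmid\ell$. We may also assume that $u_n=f[n]$ is in normal form with $f\neq0$, and it remains to verify (a). If $\ell$ does not divide all the $e_j$ in \eqref{factor}, then $\cP(u)_\ell$ is sparse by Proposition \ref{confine}. Otherwise $u_n=z_n^\ell$ for a linear recurrence $z$ over a finite extension of $K$, which we take to contain the $\ell$-th roots of unity. Then $u_n\in K^\ell$ if and only if $\zeta z_n\in K$ for some $\ell$-th root of unity $\zeta$, and \eqref{subfield} applies again.
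\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
A Frobenius set is a computable finite union of sets $\{\sum a_ip^{\lambda_i(m)} : m\in\N^d\}$ with $a_i\neq0$ and distinct linear forms $\lambda_i$ with coefficients in $\N$. Such a set is a single number if no non-zero form occurs. Otherwise it is unbounded, as one sees along a ray on which the $\lambda_i$ take distinct values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We may assume that $u_n=f[n]$ is in normal form with $f\neq0$. By hypothesis $f$ is not a unit, so $e=\gcd_je_j$ is a positive integer. It suffices to consider prime exponents $\ell$. Theorem \ref{main} deals with the finitely many that divide $pe$. By Proposition \ref{confine}, a single sparse set contains $\cP(u)_\ell$ for all the others. The count follows from \ref{sparse}.
\end{proof}

\section{The case of several indices}\label{several}

\begin{se}
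In Remark \ref{kasami}, a square detects a linear relation between exponents of $p$. With several indices, a perfect power can detect that one index is a power of $p$ times another. Conditions of this kind were used by Pasten \cite{Pasten} to define Frobenius orbits; we have to impose many of them through a single equation. Write $x\mid_py$ if $y=p^sx$ for some $s\in\N$. We rely on the following result.
\end{se}

\begin{theorem}[Pheidas \cite{Pheidas}]
No algorithm decides whether a finite system of linear equations with integer coefficients and of conditions $x_i\mid_px_j$ has a solution in $\N$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{undec}]
Let $e$ be the order of $p$ modulo $\ell$. For positive integers $a$ and $b$, write $a\sim b$ if $b/a\in p^{e\Z}$. Then $x\mid_py$ if and only if either $x=y=0$, or $0<p^ix\leq y$ and $p^ix\sim y$ for some $0\leq i<e$. Expand the disjunctions in one of Pheidas's systems, and parametrise the semilinear conditions by affine maps. It follows that no algorithm solves the following problem: given affine maps $a_i,b_i\colon\N^d\to\N$ with positive values, for $1\leq i\leq k$, is there an $n\in\N^d$ with $a_i(n)\sim b_i(n)$ for all $i$?

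The element \eqref{product} below is a polynomial in $t$ over $\F_p$. Replacing $t$ by a $p$-th root in $K$ does not affect whether it is an $\ell$-th power. So we may assume that $K/\F_p(t)$ is separable, say with $B$ geometric branch points.

Choose distinct primes $r_1,\dots,r_k\neq p$ such that the order $d_i$ of $p$ modulo $r_i$ satisfies
$$4B<d_i<r_i/(8k).$$
All large primes that split completely in the splitting field of $x^{8k}-p$ over $\Q$ have this property, so the $r_i$ can be found by search. Let $G_i\in\F_p[x]$ be the minimal polynomial of a primitive $r_i$-th root of unity, and let $Z_i$ be the set of its $d_i$ roots. The expression
\begin{equation}\label{product}
\prod_{i=1}^kG_i(t^{a_i(n)})^{\ell-1}\,G_i(t^{b_i(n)})
\end{equation}
equals $F(t^{n_1},\dots,t^{n_d})$ for a computable polynomial $F$. Fix $n$ and drop it from the notation. We claim that \eqref{product} lies in $K^\ell$ if and only if $a_i\sim b_i$ for all $i$. The condition is sufficient, because $G_i(t^{p^ea})=G_i(t^a)^{p^e}$ and $p^e\equiv1\pmod\ell$.

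For the converse, let $a^*$ denote the prime-to-$p$ part of a positive integer $a$. The roots of the polynomial $G_i(x^a)$ form the set
$$Z_i(a)=\{\zeta\in\overline\F_p : \zeta^{a^*}\in Z_i\}$$
of size $d_ia^*$, and each has multiplicity $a/a^*$. Write $a^*=ga'$ and $b^*=gb'$ with $a'$ and $b'$ coprime. The pair $(\zeta^{a^*},\zeta^{b^*})$ determines $\zeta^g$, so
$$|Z_i(a)\cap Z_j(b)|\leq g\cdot\#\{(z,z')\in Z_i\times Z_j : z^{b'}=(z')^{a'}\}.$$
We use this in two situations.
\begin{enumerate}
\item If $i\neq j$, such a pair forces $(z')^{a'}=1$, and so $r_j\mid a'$. The intersection therefore has at most $d_id_ja^*/r_j<|Z_i(a)|/(8k)$ elements.
\item If $i=j$ and $a^*>b^*$, then one of $z,z'$ determines the other, because $r_i$ does not divide both $a'$ and $b'$. Since $a'\geq2$, the intersection has at most $gd_i\leq|Z_i(a)|/2$ elements.
\end{enumerate}

Suppose that \eqref{product} is an $\ell$-th power, and fix $i$. Write $\{a_i,b_i\}=\{a,b\}$ with $a^*\geq b^*$. By (1) and the inequality $d_i>4B$, more than half of the points of $Z_i(a)$ are unramified in $K$ and lie in no $Z_j(a_j)$ or $Z_j(b_j)$ with $j\neq i$. If $a^*>b^*$, then by (2) one of these points lies outside $Z_i(b)$. At a place above it, the order of \eqref{product} is congruent modulo $\ell$ to $\pm a/a^*$. This is impossible, since $a/a^*$ is a power of $p$.

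Hence $a^*=b^*$. At a place above any of these points, the order of \eqref{product} is then congruent to $b_i/b_i^*-a_i/a_i^*$. These two powers of $p$ must therefore agree modulo $\ell$, which means that $a_i\sim b_i$.
\end{proof}

\end{document}
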